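# The Diffusive SIS Epidemic Model: Stable Oscillations in a Time-Independent Habitat

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SIS reaction–diffusion model of Allen, Bolker, Lou and Nevai has exactly one endemic equilibrium when its basic reproduction number exceeds one, and this equilibrium was conjectured to be globally attracting. The conjecture is disproved on every smooth bounded domain, in every dimension. Whenever the ratio of the diffusion rate of the infected to that of the susceptible is large enough, there are a smooth transmission rate and a constant recovery rate for which the equilibrium is unstable and a stable periodic solution exists. The construction exploits the continuity of the linearized problem with respect to weak-* convergence of coefficients. For comparable diffusion rates the equilibrium is shown to be always linearly stable.

**MSC.** Primary 35K57, 35B10, 35B32. Secondary 35B30, 92D30.

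## 1 Introduction

When a population model has only one positive equilibrium, one expects that equilibrium to describe the long-time behavior. For the logistic equation with diffusion this follows from the comparison principle. For systems which do not preserve an order, uniqueness may be easy while stability is not.

A basic example is the susceptible–infected–susceptible model of L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai [1],

$$
\begin{aligned}
\partial_tS&=d_S\Delta S-\beta(x)\frac{SI}{S+I}+\gamma(x)I,\\
\partial_tI&=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I,
\end{aligned}
\qquad t>0,\ x\in D, \tag{1.1}
$$

with Neumann conditions on the boundary of a bounded domain $D\subset\mathbb R^N$. Here $\beta$ is the transmission rate and $\gamma$ is the recovery rate. The total population $\int_D(S+I)$ is conserved, and the basic reproduction number is

$$
\mathcal R_0=\sup_{0\ne\varphi\in W_2^1(D)}\frac{\int_D\beta\varphi^2}{\int_D(d_I|\nabla\varphi|^2+\gamma\varphi^2)}.
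$$

It is proved in [1] that the disease dies out if $\mathcal R_0<1$. If $\mathcal R_0>1$, there is exactly one positive equilibrium with a given total population, the *endemic equilibrium*. The authors of [1] conjectured that it attracts all positive solutions with that total population.

R. Peng and S. Liu [12] confirmed the conjecture when $d_S=d_I$ and when $\beta/\gamma$ is constant. For uniform persistence see R. Peng and X.-Q. Zhao [13], and for the shape of the equilibrium at extreme diffusion rates see, e.g., [1] and [11]. To our knowledge the general case has remained open, even for local stability.

We show that the conjecture is false. When the infected move fast, they keep an almost fixed spatial profile, whose amplitude follows a weighted average of $S$. A change of that amplitude removes susceptibles at some places and releases them at others. Since the susceptibles move slowly, the average responds with a lag, and the lag can sustain oscillations.

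To build such a feedback from admissible coefficients we use the main idea of M. Kryspin and J. Mierczyński [9]. They showed that weak-* convergence of zero-order coefficients in $L_\infty$ suffices for norm convergence of solutions: smoothing supplies compactness, and duality identifies the limit. We use this as a design principle. Eigenvalues in a bounded region see only weak-* limits, whereas pointwise nonlinear functions of the coefficients see more. Fine oscillations therefore let us keep $\gamma$ constant without losing the instability. A concentration then lets us choose the direction of the Hopf bifurcation while barely moving the critical eigenvalues.

Section 2 collects the tools, and Section 3 states the assumptions. Section 4 is preparatory: it constructs a scalar characteristic function with the required zeros. Section 5, the main part, transfers the construction to (1.1). In short form, our results read as follows.

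**Theorem 1.1.** *Let $D\subset\mathbb R^N$, $N\ge1$, be any bounded domain with smooth boundary. There is $K=K(D)$ such that the first two statements below hold whenever $d_I\ge Kd_S$.*

- *There are a smooth positive $\beta$ and a constant $\gamma>0$, with $\mathcal R_0>1$, for which the endemic equilibrium is linearly unstable and (1.1) has a nonconstant, positive, exponentially orbitally stable periodic solution.*
- *There are a constant $\gamma>0$ and a positive $\beta$ taking only two values, with $\mathcal R_0>1$, for which an open set of positive initial data gives solutions that do not converge.*

*On the other hand, if $\frac12\le d_S/d_I\le\frac32$, then for all $\beta,\gamma$ with $\mathcal R_0>1$ the endemic equilibrium is linearly stable.*

See Theorem 5.1, Theorem 5.2 and Proposition 5.1. The constant $K$ is not explicit, and we do not decide whether oscillations can occur when $d_S>d_I$.

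Several ingredients have precedents. Oscillations caused by a diffusive lag between a sensor and a source were found by P. Guidotti and S. Merino [5] in a thermostat model. Placing eigenvalues by a nonlocal term of rank one appears in B. Fiedler and P. Poláčik [3] and in P. Freitas [4]. The limit of fast diffusion is of shadow-system type, see Y. Nishiura [10]. Oscillations which fill the convex hull of a pointwise constraint are a standard device of relaxation theory, see L. Tartar [14].

## 2 Notation and auxiliary results

Integrals without a specified domain are over $D$. We write $\langle g\rangle$ for the mean value of $g$ and $\|g\|_p$ for its $L_p(D)$-norm. All elliptic operators carry Neumann conditions.

Let $\mathcal S$ be the space of real functions in $C^\infty(\bar D)$ with zero normal derivative. A *smooth family* in $\mathcal S$ is jointly smooth in $x$ and in a parameter $\mu$, which ranges over a compact interval.

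Let $\nu_*$ be the least positive eigenvalue of $-\Delta$. Put

$$
\Pi=\{\operatorname{Re}\lambda>-\nu_*\},\qquad \mathbb H=\{\operatorname{Re}\lambda\ge0\},\qquad \mathbb H_R=\mathbb H\cap\{|\lambda|\le R\}.
$$

For $\lambda\in\Pi$ define

$$
E(\lambda)=\lambda(\lambda-\Delta)^{-1}\quad(\lambda\neq0),\qquad E(0)g=\langle g\rangle .
$$

The following facts are standard.

- **(E1)** $E$ is holomorphic on $\Pi$ with values in $\mathcal L(L_p,W_p^2)$, $1<p<\infty$. Moreover, $E(\lambda)1=1$ and $\int hE(\lambda)g=\int gE(\lambda)h$.
- **(E2)** For $\lambda\in\mathbb H$, the operator $E(\lambda)$ has norm at most $1$ on $L_2$ and is uniformly bounded on $C(\bar D)$. As $|\lambda|\to\infty$ in $\mathbb H$, $E(\lambda)g\to g$ in $L_2$, uniformly for $g$ in compact subsets of $L_2$.
- **(E3)** Finite sums of eigenfunctions of $\Delta$ are dense in $C(\bar D)$.

For $\vartheta\in L_\infty(D)$ and a finite measure $a$ on $\bar D$ (usually a function), define the *characteristic function*

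$$
\chi[a,\vartheta](\lambda)=\int a\,E(\lambda)\vartheta .
$$

The next lemma is the argument of [9] in its stationary form.

**Lemma 2.1.** *Let $\lambda_k\to\lambda\in\Pi$, let $\vartheta_k\to\vartheta$ weak-\* in $L_\infty(D)$, and let $a_k\to a$ weak-\* as measures on $\bar D$. Then $E(\lambda_k)\vartheta_k\to E(\lambda)\vartheta$ in $C(\bar D)$, and $\chi[a_k,\vartheta_k](\lambda_k)\to\chi[a,\vartheta](\lambda)$.*

*Proof.* By (E1) with $p>N$, the sequence $E(\lambda_k)\vartheta_k$ is precompact in $C(\bar D)$. For $h\in L_2$,

$$
\int hE(\lambda_k)\vartheta_k=\int\vartheta_kE(\lambda_k)h\to\int\vartheta E(\lambda)h=\int hE(\lambda)\vartheta .
$$

This identifies its only accumulation point. The second assertion follows because the total variations of $a_k$ are bounded. ∎

Below, functions $\chi(\lambda,\mu)$ are of class $C^1$, holomorphic in $\lambda$, and satisfy $\chi(\bar\lambda,\mu)=\overline{\chi(\lambda,\mu)}$.

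**Definition 2.1.** A pair $(\omega,\mu_*)$, with $\omega>0$ and $\mu_*$ an interior parameter value, is a *Hopf point of $\chi$ in $H\subset\mathbb H$* if

- the zeros of $\chi(\cdot,\mu_*)$ in $H$ are exactly $\pm i\omega$, and they are simple;
- the continuation $\lambda(\mu)$ of the zero $i\omega$ satisfies $\operatorname{Re}\lambda'(\mu_*)\ne0$.

For $H=\mathbb H$ we speak simply of a Hopf point.

**Lemma 2.2.** *Let $(\omega,\mu_*)$ be a Hopf point of $\chi$, and let $R>\omega$. Assume that $\chi_k\to\chi$ and $\partial_\mu\chi_k\to\partial_\mu\chi$ uniformly on a neighborhood of $\mathbb H_R\times\{\mu_*\}$. Then, for large $k$, the function $\chi_k$ has a Hopf point $(\omega_k,\mu_k)$ in $\mathbb H_R$, and $(\omega_k,\mu_k)\to(\omega,\mu_*)$.*

*Proof.* By Rouché's theorem, for $\mu$ near $\mu_*$ the function $\chi_k(\cdot,\mu)$ has exactly one zero $\lambda_k(\mu)$ in a small disc about $i\omega$, and this zero is simple. Since $\lambda_k'=-\partial_\mu\chi_k/\partial_\lambda\chi_k$, we have $\lambda_k\to\lambda$ in $C^1$. Hence $\operatorname{Re}\lambda_k$ has a simple zero $\mu_k\to\mu_*$. On the part of $\mathbb H_R$ outside the disc and its conjugate, $\chi(\cdot,\mu_*)$ is bounded away from zero, and so is $\chi_k(\cdot,\mu_k)$. ∎

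We use the Hopf bifurcation theorem in the following form. See [2], [6, Sects. 6.4 and 8.2], [7, Sects. I.8 and I.12], or [8, Sect. 9.3].

**Theorem 2.1.** *Consider $U'=LU+\mathcal F(\mu,U)$ in a real Banach space $X$. Here $L$ generates an analytic semigroup and has compact resolvent, $\mathcal F$ is a smooth $X$-valued map near $(\mu_*,0)$, and $\mathcal F(\mu,0)=0$. Assume that the spectrum in $\mathbb H$ of the linearization at $(\mu_*,0)$ consists of algebraically simple eigenvalues $\pm i\omega$, $\omega>0$. Let $\Phi$ be an eigenvector for $i\omega$, and assume that the continuation $\lambda(\mu)$ of $i\omega$ satisfies $\operatorname{Re}\lambda'(\mu_*)\ne0$.*

*Then for small $r>0$ there are $2\pi/\omega_r$-periodic solutions $U_r$, at parameter values $\mu_r$, with*

$$
U_r(t)=r(\Phi e^{i\omega_rt}+\bar\Phi e^{-i\omega_rt})+O(r^2),\quad \omega_r=\omega+O(r^2),\quad \mu_r=\mu_*+\mu_2r^2+O(r^3).
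$$

*If $\mu_2\operatorname{Re}\lambda'(\mu_*)>0$, these solutions are exponentially orbitally stable.*

## 3 Assumptions

**(A1)** (Domain) *$D$ is a bounded domain with $C^\infty$ boundary.*

**(A2)** (Coefficients) *$\beta$ and $\gamma$ are positive and Hölder continuous on $\bar D$.* In Subsection 5.5 we also allow nonnegative $\beta\in L_\infty(D)$.

**(A3)** (Normalization) *$d_S=1$ and $d_I=1/\varepsilon$, where $\varepsilon>0$.* This is achieved by rescaling time, so $\varepsilon$ is the original ratio $d_S/d_I$.

Solutions are mild solutions in $C(\bar D)^2$ with nonnegative initial data. The function $SI/(S+I)$, put equal to zero at the origin, is globally Lipschitz on $[0,\infty)^2$. Hence solutions are global and remain nonnegative.

A positive multiple of a solution is a solution, so the value of the total population is immaterial. Stability always refers to perturbations in

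$$
X=\Big\{(U_1,U_2)\in C(\bar D)^2:\int(U_1+U_2)=0\Big\}.
$$

The diffusion part of (1.1) generates an analytic semigroup on $X$ and has compact resolvent. Near a positive equilibrium the reaction part is a smooth map into $X$.

## 4 The characteristic function

In Section 5 the function $\vartheta$ will be the equilibrium density of susceptibles. A constant recovery rate will correspond, as $\varepsilon\to0$, to the relation

$$
a=F(\vartheta),\qquad F(s):=\frac{(1-s)^3}{s^2},\quad 0<s<1. \tag{4.1}
$$

We first disregard this relation.

### 4.1 Independent coefficients

**Lemma 4.1.** *There are positive $a,\vartheta\in\mathcal S$, with $a$ a finite sum of eigenfunctions of $\Delta$, such that $\chi[a,\vartheta]$ has a zero with positive real part.*

*Proof.* Fix $x_0\in D$. Take $v\in C^\infty(\bar D)$ equal to $|x-x_0|^4$ near $x_0$, positive elsewhere, and constant near $\partial D$. Near $x_0$ we have $\Delta^2v=8N(N+2)>0$. Therefore $\Delta^2v+\omega_0^2v>0$ on $\bar D$ for large $\omega_0$.

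For small $\alpha>0$ and $\lambda_0=\alpha+i\omega_0$, the real function

$$
\vartheta=(\lambda_0-\Delta)(\bar\lambda_0-\Delta)v=(\alpha-\Delta)^2v+\omega_0^2v
$$

is still positive. The function $E(\lambda_0)\vartheta=\lambda_0(\bar\lambda_0v-\Delta v)$ vanishes at $x_0$. Thus $\chi[\delta_{x_0},\vartheta]$ vanishes at $\lambda_0$, while it is positive at $0$.

By (E3), $\delta_{x_0}$ is a weak-* limit of positive finite sums of eigenfunctions. Lemma 2.1 and Hurwitz's theorem conclude the proof. ∎

**Proposition 4.1.** *There are a positive $a\in\mathcal S$ and a smooth family of positive $v_\mu\in\mathcal S$ such that $\chi[a,v_\mu]$ has a Hopf point.*

*Proof.* Take $a$ from Lemma 4.1. Write $a=a_0+\dots+a_n$, where the $a_j$ are nonzero eigenfunctions of $-\Delta$ with eigenvalues $0=\nu_0<\dots<\nu_n$. For $v\in\mathcal S$,

$$
\chi[a,v](\lambda)=\int a_0v+\sum_{j=1}^n\frac{\lambda}{\lambda+\nu_j}\int a_jv=\frac{P_v(\lambda)}{Q(\lambda)},\qquad Q(\lambda)=\prod_{j=1}^n(\lambda+\nu_j).
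$$

The linear map $v\mapsto P_v$ takes $\operatorname{span}\{a_0,\dots,a_n\}$ isomorphically onto the real polynomials of degree at most $n$. Hence $\mathcal O=\{P_v:v\in\mathcal S,\ v>0\text{ on }\bar D\}$ is open and convex. Every member of $\mathcal O$ is positive at $0$ and has degree exactly $n$, its leading coefficient being $\int av>0$.

The set $\mathcal O$ contains $Q$, whose roots are negative. By Lemma 4.1 it also contains a polynomial having a root with positive real part. On the segment joining the two there is a polynomial whose roots have maximal real part zero. It has the form $(\lambda^2+\omega^2)P_*(\lambda)$, where $\omega>0$ and the roots of $P_*$ have nonpositive real parts.

Since $\mathcal O$ is open, for a small fixed $\delta>0$ and all small $|\mu|$ it contains

$$
\big((\lambda-\mu)^2+\omega^2\big)P_*(\lambda+\delta).
$$

The isomorphism above lets us write this as $P_{v_\mu}$, with $v_\mu>0$ depending polynomially on $\mu$. Then $(\omega,0)$ is a Hopf point, with $\lambda(\mu)=\mu+i\omega$. ∎

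### 4.2 The pointwise constraint

We call a smooth family $\vartheta_\mu\in\mathcal S$ *admissible* if $0<\vartheta_\mu<1$ on $\bar D$ and $\chi[F(\vartheta_\mu),\vartheta_\mu]$ has a Hopf point. The subscript $\mu$ will often be dropped.

**Proposition 4.2.** *An admissible family exists.*

*Proof.* Take $a$ and $v$ from Proposition 4.1. Multiplying them by positive constants does not move the zeros of $\chi[a,v]$. So we may assume first that $v<\frac12$, and then that $a>F(v)$, for all $x$ and $\mu$.

We have $F''(s)=6(1-s)/s^4>0$. Thus, for $0<s<\frac12$, the average

$$
\Psi(s,\sigma)=\frac1{2\pi}\int_0^{2\pi}F\big(s(1+\sigma\cos y)\big)\,dy
$$

has positive $\sigma$-derivative for $0<\sigma<1$. It increases from $F(s)$ to $\infty$ on this interval. Consequently there is a smooth function $\sigma=\sigma_\mu(x)\in(0,1)$ with $\Psi(v,\sigma)=a$.

Choose $\rho_k\in C_c^\infty(D)$ with $0\le\rho_k\le1$ and $|\{\rho_k\ne1\}|\to0$. Put

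$$
\vartheta_k=v\,(1+\rho_k\sigma\cos kx_1),\qquad a_k=F(\vartheta_k),\qquad \chi_k=\chi[a_k,\vartheta_k].
$$

These $\vartheta_k$ belong to $\mathcal S$ and take values in a fixed compact subset of $(0,1)$.

By periodic averaging, $\vartheta_k\to v$ and $a_k\to a$ weak-* in $L_\infty$, uniformly in $\mu$. The same holds for their $\mu$-derivatives. Lemma 2.1 gives locally uniform convergence of $\chi_k$ and $\partial_\mu\chi_k$ to $\chi[a,v]$ and $\partial_\mu\chi[a,v]$.

In view of Lemma 2.2, it remains to show that the zeros of $\chi_k$ in $\mathbb H$ are bounded uniformly in $\mu$ and in large $k$. Suppose not. Then, along a subsequence, $\chi_k(\lambda_k,\mu_k)=0$, where $\lambda_k\in\mathbb H$, $|\lambda_k|\to\infty$, and $\mu_k$ converges. Put $e_k=\lambda_k/(\lambda_k+k^2)$, so that $|e_k|\le1$ and $0\le\operatorname{Re}e_k\le1$.

For $g\in C_c^\infty(D)$,

$$
(\lambda_k-\Delta)(g\cos kx_1)=(\lambda_k+k^2)g\cos kx_1+O(k).
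$$

Applying $E(\lambda_k)/(\lambda_k+k^2)$, we obtain

$$
E(\lambda_k)(g\cos kx_1)=e_k\,g\cos kx_1+o(1)\quad\text{in }L_2.
$$

By density and (E2), this holds uniformly for $g$ in compact subsets of $L_2$, in particular for $g=\rho_k\sigma v$. Hence $E(\lambda_k)\vartheta_k=(1-e_k)v+e_k\vartheta_k+o(1)$ in $L_2$, and

$$
0=\operatorname{Re}\chi_k(\lambda_k,\mu_k)=(1-\operatorname{Re}e_k)\int a_kv+\operatorname{Re}e_k\int a_k\vartheta_k+o(1).
$$

Both integrals are bounded below by a positive constant, which is a contradiction. ∎

### 4.3 The cubic coefficient

Let $\vartheta$ be an admissible family with Hopf point $(\omega,\mu_*)$. Put $a=F(\vartheta)$ and $\chi=\chi[a,\vartheta]$. Evaluating everything at $\mu_*$, define

$$
\zeta=-E(i\omega)\vartheta,\qquad
\zeta_0=\frac{2E(0)\vartheta}{\chi(0)}\int\frac a\vartheta|\zeta|^2,\qquad
\zeta_2=\frac{E(2i\omega)\vartheta}{\chi(2i\omega)}\int\frac a\vartheta\zeta^2,
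$$

$$
\Lambda=\int\frac a\vartheta\big(\zeta^2+2|\zeta|^2-2\zeta\zeta_0-2\bar\zeta\zeta_2\big)+3\int\frac a{\vartheta^2}|\zeta|^2\zeta . \tag{4.2}
$$

This number will determine the direction of the bifurcation. Notice that the weight $a/\vartheta^2$ occurs only in the last term.

**Proposition 4.3.** *There is an admissible family with $\operatorname{Re}\big(\Lambda/\partial_\lambda\chi(i\omega,\mu_*)\big)<0$.*

*Proof.* Start with any admissible family, and put $b=\partial_\lambda\chi(i\omega,\mu_*)\neq0$.

We claim that $\operatorname{Re}(\zeta(x_*)/b)<0$ at some $x_*\in D$. Since $a>0$ and $\int a\zeta=-\chi(i\omega,\mu_*)=0$, the only alternative is $\operatorname{Re}(\zeta/b)\equiv0$. In that case $\zeta=ibf$ with $f$ real and $\int af=0$, and

$$
(i\omega-\Delta)f=-\omega\vartheta/b .
$$

Imaginary parts show that $f$ is a constant multiple of $\vartheta$. Then $\int af=0$ forces $f=0$, hence $\vartheta=0$. This is impossible, and the claim follows.

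Fix $M>0$. Let $\varphi_k\in C_c^\infty(D)$ be nonnegative, with integral $1$ and with supports $B_k$ shrinking to $x_*$. Put

$$
\kappa_k=(1+M\varphi_k)^{-1/4},\qquad\vartheta_k=\kappa_k\vartheta,\qquad a_k=F(\vartheta_k),\qquad\chi_k=\chi[a_k,\vartheta_k].
$$

Nothing changes outside $B_k$. On $B_k$, the functions $a_k$, $\partial_\mu a_k$ and $a_k/\vartheta_k$ are $O(\kappa_k^{-3})$, and

$$
a_k/\vartheta_k^2=\vartheta^{-4}(1+M\varphi_k)+O(\kappa_k^{-3}).
$$

Hölder's inequality gives $\int_{B_k}\kappa_k^{-3}\le|B_k|^{1/4}(|B_k|+M)^{3/4}\to0$. Therefore, uniformly in $\mu$:

- $\vartheta_k\to\vartheta$ and $\partial_\mu\vartheta_k\to\partial_\mu\vartheta$ boundedly and in $L_2$;
- $a_k\to a$, $\partial_\mu a_k\to\partial_\mu a$ and $a_k/\vartheta_k\to a/\vartheta$ in $L_1$;
- $a_k/\vartheta_k^2\to a/\vartheta^2+M\vartheta(x_*)^{-4}\delta_{x_*}$ weak-* as measures.

By Lemma 2.1, $\chi_k$ and $\partial_\mu\chi_k$ converge locally uniformly. By (E2), on all of $\mathbb H$,

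$$
|\chi_k-\chi|\le C\|a_k-a\|_1+\|a\|_2\|\vartheta_k-\vartheta\|_2\to0 .
$$

Also, $\chi\to\int a\vartheta>0$ as $|\lambda|\to\infty$ in $\mathbb H$, uniformly in $\mu$. So the zeros of $\chi_k$ in $\mathbb H$ are uniformly bounded for large $k$. By Lemma 2.2, the family $\vartheta_k$ is then admissible, with Hopf points converging to $(\omega,\mu_*)$.

At these points the derivatives $\partial_\lambda\chi_k$ converge to $b$. By Lemma 2.1, the corresponding functions $\zeta,\zeta_0,\zeta_2$ converge uniformly. Hence the numbers (4.2) converge to

$$
\Lambda+3M\vartheta(x_*)^{-4}|\zeta(x_*)|^2\zeta(x_*).
$$

It suffices to choose first $M$ and then $k$ large. ∎

## 5 Periodic solutions

### 5.1 A change of variables

Let $(S^*,I^*)$ be a positive equilibrium of (1.1). Adding the equations shows that $S^*+I^*/\varepsilon$ is constant, and we normalize the constant to $1$. Thus

$$
S^*=\vartheta,\qquad I^*=\varepsilon\theta,\qquad\theta=1-\vartheta,\qquad 0<\vartheta<1 .
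$$

Put $\varsigma=\vartheta+\varepsilon\theta$. For a function $\vartheta\in\mathcal S$ with values in $(0,1)$, this pair is an equilibrium exactly when

$$
\beta\frac\vartheta\varsigma-\gamma=-\frac{\Delta\theta}{\varepsilon\theta}. \tag{5.1}
$$

The identity (5.1) holds, of course, for every normalized positive equilibrium.

Introduce the unknowns

$$
u=\frac I{I^*}-1,\qquad w=S+\frac I\varepsilon-1,\qquad z=w-u .
$$

Then $S=\vartheta(1+u)+z$ and $S+I=\varsigma(1+u)+z$, so

$$
\frac S{S+I}-\frac\vartheta\varsigma=\frac{\varepsilon\theta z}{\varsigma\,(\varsigma(1+u)+z)}.
$$

Take the sum of the equations in (1.1), and the second equation multiplied by $\theta$. Using (5.1), we get

$$
\begin{aligned}
\partial_t\big(w-(1-\varepsilon)\theta u\big)&=\Delta w,\\
\varepsilon\theta^2\partial_tu-\nabla\cdot(\theta^2\nabla u)&=\frac{Az}{1+z/(\varsigma(1+u))},\qquad A:=\frac{\varepsilon^2\beta\theta^3}{\varsigma^2}.
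\end{aligned} \tag{5.2}
$$

Membership of the perturbation in $X$ means that $\int(w-(1-\varepsilon)\theta u)=0$. Hence $\lambda\in\Pi$ is an eigenvalue of the linearization on $X$ if and only if there is $u\ne0$ with

$$
w=(1-\varepsilon)E(\lambda)(\theta u),\qquad \varepsilon\lambda\theta^2u-\nabla\cdot(\theta^2\nabla u)+A(u-w)=0 . \tag{5.3}
$$

This includes $\lambda=0$, where the integral condition fixes the constant $w$.

### 5.2 Comparable diffusion rates

**Proposition 5.1.** *If $\frac12\le\varepsilon\le\frac32$, the linearization at a positive equilibrium has no spectrum in $\mathbb H$.*

*Proof.* Suppose that (5.3) holds with $\lambda\in\mathbb H$ and $u\neq0$. Test its second equation with $\bar u-\bar w$.

If $\lambda=0$, then $w$ is constant and the resulting identity gives $u=w$. Thus $w=(1-\varepsilon)\langle\theta\rangle w$, so $u=w=0$, a contradiction.

Otherwise write $\lambda=|\lambda|e^{2i\alpha}$ with $|\alpha|\le\pi/4$. Multiply the identity by $e^{-i\alpha}$ and take real parts. The term containing $A$ is nonnegative and $0<\theta<1$, so

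$$
\varepsilon|\lambda|\,\|\theta u\|_2^2+\|\theta\nabla u\|_2^2\le\sqrt2\big(\varepsilon|\lambda|\,\|\theta u\|_2\|w\|_2+\|\theta\nabla u\|_2\|\nabla w\|_2\big).
$$

The spectral theorem, applied to the first equation in (5.3), gives

$$
\|w\|_2\le|1-\varepsilon|\,\|\theta u\|_2,\qquad\|\nabla w\|_2^2\le\tfrac12|\lambda|(1-\varepsilon)^2\|\theta u\|_2^2 .
$$

Absorbing $\|\theta\nabla u\|_2^2$ by Young's inequality, we find

$$
\varepsilon\le\sqrt2\,\varepsilon|1-\varepsilon|+\tfrac14(1-\varepsilon)^2\le\frac{\varepsilon}{\sqrt2}+\frac1{16}.
$$

This is false for $\varepsilon\ge\frac12$. ∎

### 5.3 Reduction to a scalar equation

From now on, $\vartheta=\vartheta_\mu$ is the family from Proposition 4.3, and $\chi=\chi[F(\vartheta),\vartheta]$. We write $\varepsilon=\eta^2$, with $\eta>0$ small, and choose

$$
\gamma=\eta^{-3},\qquad\beta=\eta^{-3}\,\frac\varsigma\vartheta\Big(1-\eta\frac{\Delta\theta}\theta\Big). \tag{5.4}
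$$

For small $\eta$ these coefficients are positive, and they satisfy (5.1). Moreover,

$$
A=\eta a_\eta,\qquad a_\eta=\frac{\theta^3}{\vartheta\varsigma}\Big(1-\eta\frac{\Delta\theta}\theta\Big).
$$

The function $a_\eta$ is smooth in $(\eta,\mu,x)$ up to $\eta=0$, where it equals $F(\vartheta)$, as announced in (4.1).

Define bounded operators on $C(\bar D)$ by

$$
Z(\lambda)u=(1-\eta^2)E(\lambda)(\theta u)-u,\qquad T(\lambda)u=\eta\lambda\theta^2u-a_\eta Z(\lambda)u .
$$

Let $Gg$ be the solution with zero mean of $-\nabla\cdot(\theta^2\nabla Gg)=g-\langle g\rangle$. Consider the equation

$$
-\nabla\cdot(\theta^2\nabla u)=\eta\,\big(f-T(\lambda)u\big). \tag{5.5}
$$

For $f=0$ it is (5.3), with $z=Z(\lambda)u$.

With $c=\langle u\rangle$, equation (5.5) is equivalent to the two conditions $u=c+\eta G(f-Tu)$ and $\int(f-Tu)=0$. For $\lambda$ in a compact subset of $\Pi$ and small $\eta$, the operator $B=(\mathrm{Id}+\eta GT)^{-1}$ exists. So (5.5) is equivalent to

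$$
u=B(c+\eta Gf),\qquad c\,\chi_\eta(\lambda,\mu)=\ell f, \tag{5.6}
$$

where

$$
\chi_\eta=\int TB1,\qquad \ell f=\int(f-\eta TBGf).
$$

All these objects are holomorphic in $\lambda$ and smooth in $(\mu,\eta)$ up to $\eta=0$. At $\eta=0$,

$$
B=\mathrm{Id},\qquad Z(\lambda)1=-E(\lambda)\vartheta,\qquad\chi_0=\chi,\qquad\ell f=\int f . \tag{5.7}
$$

**Proposition 5.2.** *For all small $\eta>0$ there are $(\omega_\eta,\mu_\eta)$, converging to $(\omega,\mu_*)$ as $\eta\to0$, at which (1.1) with coefficients (5.4) satisfies the spectral assumptions of Theorem 2.1.*

*Proof.* We first show that the eigenvalues in $\mathbb H$ are bounded uniformly in $\mu$ and in small $\eta$. Otherwise there are solutions of (5.3) along a sequence on which $\eta\to0$, $|\lambda|\to\infty$ in $\mathbb H$, $\mu$ converges, and $\|u\|_2=1$. By (E2), $\|w\|_2\le1$. Testing with $\bar u$ gives

$$
\eta^{-1}\int\theta^2|\nabla u|^2+\int a_\eta|u|^2\le\operatorname{Re}\int a_\eta w\bar u .
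$$

Thus $\nabla u\to0$, and a subsequence of $u$ converges in $L_2$ to a constant $c\ne0$. By (E2), $w\to c\theta$ in $L_2$. In the limit we obtain $\int F(\vartheta)\le\int F(\vartheta)\theta$, which contradicts $\theta<1$.

So all eigenvalues in $\mathbb H$ lie in some $\mathbb H_R$, $R>2\omega$. By (5.6) they are the zeros of $\chi_\eta$ there, and each has a one-dimensional eigenspace, with $u=cB1$. Lemma 2.2 provides a Hopf point $(\omega_\eta,\mu_\eta)$ of $\chi_\eta$ in $\mathbb H_R$.

It remains to check algebraic simplicity. Let $\mathcal A$ be the linearization and $\lambda_0=i\omega_\eta$. Suppose that $\Phi$ is an eigenvector and $(\mathcal A-\lambda_0)\Phi_1=\Phi$. Then

$$
(\mathcal A-\lambda)\big(\Phi+(\lambda-\lambda_0)\Phi_1\big)=O(|\lambda-\lambda_0|^2).
$$

After elimination of $w$, the $u$-component of $\Phi+(\lambda-\lambda_0)\Phi_1$ solves (5.5) with $f=O(|\lambda-\lambda_0|^2)$. Its mean is nonzero at $\lambda_0$. By (5.6), $\chi_\eta$ then has a multiple zero at $\lambda_0$, a contradiction. ∎

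### 5.4 Existence of stable oscillations

**Theorem 5.1.** *Assume* (A1). *There is $K=K(D)$ such that, whenever $d_I\ge Kd_S$, there are a positive $\beta\in C^\infty(\bar D)$ and a constant $\gamma>0$ with the following properties.*

1. *$\mathcal R_0>1$, the function $\beta-\gamma$ changes sign, and $\|\beta/\gamma-1\|_\infty\le C(D)(d_S/d_I)^{1/2}$.*
2. *The endemic equilibrium is linearly unstable.*
3. *For each positive total population, (1.1) has a nonconstant positive periodic solution which is exponentially orbitally stable.*

*The same holds with $\beta$ constant and $\gamma$ smooth.*

*Proof.* Fix a small $\eta$, and apply Theorem 2.1 at the point given by Proposition 5.2. Normalize the eigenvector so that its $u$-component is $Y=B1$, which has mean $1$. Its $z$-component is $\xi=ZY$. Here the operators are evaluated at $(i\omega_\eta,\mu_\eta)$. With $\tau=\omega_rt$, the bifurcating solutions satisfy

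$$
u=r(Ye^{i\tau}+\bar Ye^{-i\tau})+O(r^2),\qquad z=r(\xi e^{i\tau}+\bar\xi e^{-i\tau})+O(r^2).
$$

Denote Fourier coefficients in $\tau$ by hats. By (5.2), $\hat z_j=Z(ij\omega_r)\hat u_j$, and $\hat u_j$ solves (5.5) with $\lambda=ij\omega_r$ and with $\hat f_j$ in place of $f$. Here

$$
f=a_\eta\Big(\frac z{1+z/(\varsigma(1+u))}-z\Big)=a_\eta\Big(-\frac{z^2}\varsigma+\frac{z^2u}\varsigma+\frac{z^3}{\varsigma^2}\Big)+O(r^4).
$$

In particular,

$$
\hat f_0=-2r^2\frac{a_\eta}\varsigma|\xi|^2+O(r^3),\qquad\hat f_2=-r^2\frac{a_\eta}\varsigma\xi^2+O(r^3).
$$

The function $\chi_\eta(\cdot,\mu_\eta)$ does not vanish at $0$ or at $2i\omega_\eta$. At these two points define $\mathcal Z(\lambda)f=ZB(\ell f/\chi_\eta+\eta Gf)$. By (5.6), $\hat z_j=r^2\xi_j+O(r^3)$ for $j=0,2$, where

$$
\xi_0=-2\mathcal Z(0)\Big(\frac{a_\eta}\varsigma|\xi|^2\Big),\qquad\xi_2=-\mathcal Z(2i\omega_\eta)\Big(\frac{a_\eta}\varsigma\xi^2\Big).
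$$

Taking the first Fourier coefficient of $f$, we get $\hat f_1=r^3h+O(r^4)$, with

$$
h=\frac{a_\eta}\varsigma\big(\xi^2\bar Y+2|\xi|^2Y-2\xi\xi_0-2\bar\xi\xi_2\big)+3\frac{a_\eta}{\varsigma^2}|\xi|^2\xi .
$$

Since $\langle\hat u_1\rangle=r+O(r^2)$, the second equation in (5.6) yields

$$
\chi_\eta(i\omega_r,\mu_r)=r^2\,\ell h+O(r^3).
$$

On the other hand, with $b_\eta=\partial_\lambda\chi_\eta(i\omega_\eta,\mu_\eta)$,

$$
\chi_\eta(i\omega_r,\mu_r)=b_\eta\big(i\omega_r-\lambda(\mu_r)\big)+O(r^4).
$$

Dividing by $b_\eta$ and comparing real parts, we obtain

$$
\mu_2\operatorname{Re}\lambda'(\mu_\eta)=-\operatorname{Re}(\ell h/b_\eta). \tag{5.8}
$$

Now let $\eta\to0$. By (5.7), $Y\to1$ and $(\xi,\xi_0,\xi_2)\to(\zeta,\zeta_0,\zeta_2)$ uniformly. Hence $\ell h\to\Lambda$, as defined in (4.2), and $b_\eta\to\partial_\lambda\chi(i\omega,\mu_*)$. By Proposition 4.3, the quantity (5.8) is positive for all $\eta$ in some interval $(0,\eta_0]$.

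Put $K=\eta_0^{-2}$, decreasing $\eta_0$ below if necessary. For such $\eta$, take the coefficients (5.4) at $\mu=\mu_r$, with $r>0$ small. Theorem 2.1 gives property 3, and $\operatorname{Re}\lambda(\mu_r)>0$ gives property 2.

Testing the equilibrium equation for $I^*$ with $I^*$ gives

$$
\int\big(d_I|\nabla I^*|^2+\gamma (I^*)^2\big)<\int\beta (I^*)^2, \tag{5.9}
$$

so $\mathcal R_0>1$. By (5.4), $\beta/\gamma-1=-\eta\,\Delta\theta/\theta+O(\eta^2)$. The function $\theta_{\mu_*}$ is not constant, because otherwise $\chi(\cdot,\mu_*)$ would be a positive constant. As $\int\Delta\theta=0$, the function $\Delta\theta_{\mu_*}$ changes sign. This proves property 1 for small $\eta$.

To have $\beta$ constant, put $\beta=\eta^{-3}$ and define $\gamma$ by (5.1). Then $a_\eta=\theta^3/\varsigma^2$, which again equals $F(\vartheta)$ at $\eta=0$, and the proof is unchanged. ∎

### 5.5 Continuous dependence

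We finish by showing that the oscillations survive perturbations of $\beta$ which are small only in the weak-* sense. The argument is the Duhamel argument of [9], applied to (1.1).

**Theorem 5.2.** *Let $d_S,d_I,\beta$ and the constant $\gamma$ be as in Theorem 5.1. Give the set*

$$
\mathcal Y=\{\tilde\beta\in L_\infty(D):\min\beta\le\tilde\beta\le\max\beta\}
$$

*the weak-\* topology. There are a neighborhood $\mathcal N$ of $\beta$ in $\mathcal Y$ and a nonempty open set $\mathcal V\subset C(\bar D)^2$ of positive initial data with the following property. For every transmission rate $\tilde\beta\in\mathcal N$ we have $\mathcal R_0>1$, and no solution starting in $\mathcal V$ converges in $C(\bar D)^2$ as $t\to\infty$. The set $\mathcal N$ contains functions taking only the two values $\min\beta$ and $\max\beta$.*

*Proof.* The inequality (5.9) is weak-* open in $\beta$, so $\mathcal R_0>1$ near $\beta$.

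Let $\Gamma$ be the stable periodic orbit. Let $\mathcal U_\delta$ be its open $\delta$-neighborhood among states with the same total population. Choose $\delta$ small and then $t_0$ large, so that $\mathcal U_\delta$ consists of positive states and every solution $U$ starting in $\mathcal U_\delta$ satisfies

$$
U(t_0)\in\mathcal U_{\delta/2},\qquad\operatorname{diam}U([0,t_0])\ge\tfrac12\operatorname{diam}\Gamma .
$$

Let $\beta_k\to\beta$ in $\mathcal Y$, and let $U_k$ be the solution with transmission rate $\beta_k$ and $U_k(0)=U(0)$. We claim that $U_k\to U$ in $C([0,t_0],C(\bar D)^2)$, uniformly for $U(0)\in\mathcal U_\delta$.

Put $g(S,I)=SI/(S+I)$. By Duhamel's formula and Gronwall's inequality, it suffices to prove that, for $d\in\{d_S,d_I\}$,

$$
\int_0^te^{d(t-s)\Delta}\big[(\beta_k-\beta)\,g(U(s))\big]\,ds\to0
$$

in $C(\bar D)$, uniformly in $t\le t_0$ and in $U(0)$.

Fix $\sigma>0$. The times $s<\sigma$ and $s>t-\sigma$ contribute $O(\sigma)$. For $\sigma\le s\le t_0$, the functions $g(U(s))$ lie in a fixed compact set $\mathcal K\subset C(\bar D)$, by parabolic smoothing. Compactness and duality, as in Lemma 2.1, give $e^{d\sigma\Delta}[(\beta_k-\beta)p]\to0$ in $C(\bar D)$ for each $p\in\mathcal K$. The convergence is uniform on $\mathcal K$. Since the heat semigroup is contractive, the claim follows.

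The space $\mathcal Y$ is metrizable. Hence, for all $\tilde\beta$ in a neighborhood $\mathcal N$ of $\beta$, the time-$t_0$ map takes $\mathcal U_\delta$ into itself, and each solution segment of length $t_0$ starting in $\mathcal U_\delta$ has diameter at least $\frac14\operatorname{diam}\Gamma$. By iteration, no such solution converges.

Take for $\mathcal V$ the set of positive multiples of elements of $\mathcal U_\delta$. Finally, the functions with values in $\{\min\beta,\max\beta\}$ are weak-* dense in $\mathcal Y$, as one sees by matching averages on fine partitions of $D$. ∎
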